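\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\conv}{conv}

\title{Unavoidable Knotted Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A pair of permutations can be read either as a grid diagram or as a union of cycles in a complete bipartite graph. We show that any $n$ points in general position in $\R^3$ contain two sequences, of length a fixed power of $n$, on which the two readings give the same link. Consequently Negami's Ramsey number of a knot is at most polynomial in its crossing number, improving on a doubly exponential bound. The proof uses trees of tetrahedra.
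\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Place $n$ points in $\R^3$ and join every two of them by a straight segment. If the segments meet only at common endpoints, the result is a \textit{linear embedding} of the complete graph $K_n$. Each of its cycles is a polygonal knot, and each union of disjoint cycles is a link. However the points are placed, six of them force two linked cycles and seven force a knotted one \cite{CG}.

Negami \cite{Negami} proved that no link can be avoided forever. For every link $L$ there is an $n$ such that all linear embeddings of $K_n$ contain a union of disjoint cycles equivalent to $L$. The least such $n$ is the \textit{Ramsey number} $R(L)$. There are two obvious things to ask about it:
\begin{enumerate}
    \item What is $R(L)$ for a particular link?
    \item How quickly does $R(L)$ grow with the crossing number $c(L)$?
\end{enumerate}
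Work on (1) has produced a few small values and some lower bounds \cite{RA1,JMT}; see the survey \cite{Survey}. For (2), the known lower bounds are at best linear in $c(L)$, while the known upper bounds are iterated exponentials. We show that the growth is polynomial. Write $\alpha(L)$ for the arc index of $L$, the size of its smallest grid diagram.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that $R(L)\le \alpha(L)^C$ for every link $L$. In particular, if $L$ is a knot or a nonsplit link then
\[R(L)\le (c(L)+2)^C.\]
\end{theorem}

In the other direction $R(L)>\alpha(L)>\sqrt{c(L)}$ (see Section \ref{sec:further}), so for every nontrivial knot the Ramsey number lies between two fixed powers of the crossing number. The constant $C$ given by our proof is effective but enormous, and we do not determine the best exponent.

Earlier upper bounds pass through a large subset of the points that is oriented like a set of points on the moment curve $(t,t^2,t^3)$, meaning that in a suitable order all increasing quadruples have the same orientation. Ram\'irez Alfons\'in \cite{RA2} obtained an explicit bound in this way. Suk \cite{Suk} later showed that $2^{2^{O(m)}}$ points always contain $m$ points of this kind, which gives $R(L)\le 2^{2^{O(c(L))}}$ for nonsplit $L$. We know of no better bound in the literature. That route can go no further, because doubly exponentially many points are also necessary in Suk's theorem \cite{BMP,EMRS}.

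Cornwell and McNew \cite{CM} read the cycle diagram of a permutation as a grid diagram, so that a link is determined by nothing more than the relative order of some entries. They combine this with Bennequin's inequality to count the permutations that give the unknot. We likewise describe links by permutations, using general grid diagrams (and will not need that inequality). To find a link among given points, it is enough to find two ordered sets of points that behave like the columns and the rows of a grid. We call such sets a \textit{skew pair}, because the model example lies on two skew lines. A skew pair differs from a copy of the moment curve in two ways:
\begin{itemize}
    \item It has two orders, one for columns and one for rows, and they are never compared with each other.
    \item Only quadruples with two points from each set are required to have a prescribed orientation.
\end{itemize}
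These relaxations remove both exponentials.

\begin{theorem}\label{thm:skew}
There is an integer $C_0$ with the following property. Let $m\ge2$, and let $P$ and $Q$ be disjoint finite subsets of $\R^3$, each with at least $m^{C_0}$ points, such that no four points of $P\cup Q$ are coplanar. Then there is a skew pair $a_1,\ldots,a_m\in P$, $b_1,\ldots,b_m\in Q$.
\end{theorem}

The bipartite point of view is not new. Miyauchi \cite{Miyauchi} proved the analogue of Negami's theorem for complete bipartite graphs, and the placement of a grid diagram in the join of two lines or circles is standard in the theory of arc presentations \cite{Crom,Dyn}. What we add is the polynomial bound. Its proof relies on the same-type lemma of B\'ar\'any and Valtr \cite{BV} and on a theorem of Alon, Pach, Pinchasi, Radoi\v{c}i\'c and Sharir \cite{APPRS}. One counting step is modeled on regularity lemmas for semi-algebraic relations such as \cite{FPS}.

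Section \ref{sec:knots} collects the background. In Section \ref{sec:skew} we define skew pairs and show that they contain the link of every grid diagram of the same size. In Section \ref{sec:trees} we organize a point set into a tree of tetrahedra, and in Section \ref{sec:bound} we extract a skew pair from two such trees. Section \ref{sec:further} gives the lower bound and extends the result to bipartite graphs and spatial graphs.

\section{Knots and Links}\label{sec:knots}

All links are piecewise linear and unoriented, and a knot is a link with one component. Two links are \textit{equivalent} if an ambient isotopy of $\R^3$ carries one to the other, so a link is distinguished from its mirror image.

\subsection{Grid diagrams}
Let $\sigma$ and $\tau$ be permutations of $\{1,\ldots,m\}$ with $\sigma(i)\ne\tau(i)$ for all $i$. In an $m\times m$ grid, mark the boxes $(i,\sigma(i))$ and $(i,\tau(i))$. Join the two marks in each column and the two marks in each row, letting columns pass over rows. This is a \textit{grid diagram} of size $m$, and we write $L(\sigma,\tau)$ for its link. When $\tau$ is the identity it is the cycle diagram of the derangement $\sigma$ studied in \cite{CM}.

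Every link has a grid diagram, and the least possible size is $\alpha(L)\geq 2$. This is also the least number of arcs in an \textit{arc presentation} of $L$, a position in which $L$ lies in finitely many half-planes with a common boundary line and meets each of them in one arc \cite{Crom}. A link and its mirror image have the same arc index. Counting the crossings of a grid diagram gives $c(L)<\alpha(L)^2$. Bae and Park \cite{BP} proved that
\begin{equation}\label{eq:BP}
\alpha(L)\le c(L)+2
\end{equation}
for every nonsplit link, with equality when $L$ is alternating.

\subsection{Orientations}
For $p\in\R^3$ put $\hat p=(1,p)\in\R^4$, and define
\[[p,p',q,q']=\det(\hat p,\hat p',\hat q,\hat q')=\det(p'-p,\;q-p,\;q'-p).\]
This bracket is alternating, is affine in each argument, and vanishes exactly when the four points are coplanar. Hence a bracket of points taken from four convex hulls is a convex combination of brackets of the points generating those hulls. Laplace expansion gives
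\begin{equation}\label{eq:laplace}
[p,p',q,q']=\langle \pi(p,p'),\pi^*(q,q')\rangle,
\end{equation}
where $\pi(p,p')\in\R^6$ lists the $2\times2$ minors of $(\hat p,\hat p')$, and $\pi^*(q,q')\in\R^6$ lists the signed complementary minors of $(\hat q,\hat q')$.

A set is in \textit{general position} if no four of its points are coplanar. Moving the vertices of a linearly embedded graph slightly changes the graph by an ambient isotopy, so we may always assume that its vertices are in general position.

\section{Skew Pairs}\label{sec:skew}

\begin{definition}
Two sequences $a_1,\ldots,a_m$ and $b_1,\ldots,b_m$ in $\R^3$, with $m\ge 2$, form a \textbf{skew pair} of order $m$ if
\[[a_i,a_{i'},b_j,b_{j'}]>0\qquad\text{whenever } i<i' \text{ and } j<j'.\]
The \textbf{standard pair} is $A_i=(i,0,1)$, $B_j=(0,j,0)$.
\end{definition}

The standard pair is a skew pair, since $[A_i,A_{i'},B_j,B_{j'}]=(i'-i)(j'-j)$. Given any skew pair, we think of $a_i$ as column $i$ and of $b_j$ as row $j$, so that a marked box $(i,j)$ becomes the segment $a_ib_j$.

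\begin{prop}\label{prop:grid}
For every skew pair of order $m$ and every grid diagram $(\sigma,\tau)$ of size $m$, the segments $a_ib_{\sigma(i)}$ and $a_ib_{\tau(i)}$, $1\le i\le m$, form a link equivalent to $L(\sigma,\tau)$.
\end{prop}

\begin{example}
The cycle diagram of $\sigma=34512$ is a trefoil (Figure \ref{fig:trefoil}). So in any skew pair of order $5$ the cycle $b_1a_1b_3a_3b_5a_5b_2a_2b_4a_4$ is that trefoil.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5]
\draw[help lines] (0,0) grid (5,5);
\foreach \i/\j in {1/3,2/4,3/5,4/1,5/2}
  {\draw[thick] (\i-.5,\j-.5)--(\j-.5,\j-.5);}
\foreach \i/\j in {1/3,2/4,3/5,4/1,5/2}
  {\draw[white,line width=4pt,shorten >=4pt,shorten <=4pt] (\i-.5,\i-.5)--(\i-.5,\j-.5);
   \draw[thick] (\i-.5,\i-.5)--(\i-.5,\j-.5);
   \fill (\i-.5,\j-.5) circle (.15);
   \fill (\i-.5,\i-.5) circle (.15);}
\foreach \i/\j in {1/3,2/4,3/5,4/1,5/2}
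  {\draw (7+1.5*\i,0.7)--(7+1.5*\i,4.3)--(7+1.5*\j,0.7);
   \fill (7+1.5*\i,4.3) circle (.15) node[above] {$a_{\i}$};
   \fill (7+1.5*\i,0.7) circle (.15) node[below] {$b_{\i}$};}
\end{tikzpicture}
\caption{The cycle diagram of $34512$ and the corresponding cycle in $K_{5,5}$, drawn without crossing information.}
\label{fig:trefoil}
\end{figure}

We prove the proposition with two lemmas. The first reduces everything to the standard pair.

\begin{lemma}\label{lem:isotopy}
For every skew pair of order $m$, there is an ambient isotopy of $\R^3$ carrying each segment $A_iB_j$ onto $a_ib_j$. The segments $a_ib_j$ form a linear embedding of $K_{m,m}$.
\end{lemma}

\begin{proof}
For real $x\in[1,m]$ let $h_i(x)=\max(0,1-|x-i|)$. Put $a(x)=\sum_i h_i(x)a_i$, which traces the polygonal path through the $a_i$, and define $b(y)$, $A(x)$ and $B(y)$ likewise. For $x<x'$ and $i<i'$ let
\[\lambda_{ii'}=h_i(x)h_{i'}(x')-h_{i'}(x)h_i(x').\]
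The second product vanishes unless $i'=i+1$ and $i<x<x'<i+1$, in which case $\lambda_{ii'}=x'-x$. So all $\lambda_{ii'}\ge0$. They are not all zero, because $(h_i(x))_i$ and $(h_i(x'))_i$ are distinct probability vectors. Defining $\mu_{jj'}$ from $y<y'$ in the same way, we get
\begin{equation}\label{eq:paths}
[a(x),a(x'),b(y),b(y')]=\sum_{i<i'}\sum_{j<j'}\lambda_{ii'}\mu_{jj'}[a_i,a_{i'},b_j,b_{j'}]>0.
\end{equation}

Let $T$ be the tetrahedron with vertices $A_1,A_m,B_1,B_m$, and define $F:T\to\R^3$ by
\[F\big(tA(x)+(1-t)B(y)\big)=t\,a(x)+(1-t)\,b(y),\qquad 0\le t\le 1.\]
The tetrahedra $A_iA_{i+1}B_jB_{j+1}$ triangulate $T$, and on each of them $F$ is affine and preserves orientation.

Suppose two points of $T$, with parameters $(x,y,t)$ and $(x',y',t')$, have the same image. Choose $x_1<x_2$ and $y_1<y_2$ with $x,x'\in\{x_1,x_2\}$ and $y,y'\in\{y_1,y_2\}$. By \eqref{eq:paths} the points $a(x_1),a(x_2),b(y_1),b(y_2)$ are affinely independent. Comparing barycentric coordinates gives $t=t'$, with $x=x'$ unless $t=0$, and $y=y'$ unless $t=1$. So the two points coincide.

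Thus $F$ is an orientation-preserving piecewise linear embedding of a $3$-ball in $\R^3$. Any two such embeddings are ambient isotopic, by the disc theorem \cite[Chapter 3]{RS}. Finally, $F$ maps $A_iB_j$ onto $a_ib_j$, and the segments $A_iB_j$ meet only at common endpoints.
\end{proof}

\begin{lemma}\label{lem:standard}
Proposition \ref{prop:grid} holds for the standard pair.
\end{lemma}

\begin{proof}
Realize $L(\sigma,\tau)$ by drawing the columns in the plane $z=1$, drawing the rows in the plane $z=0$, and joining $(i,j,0)$ to $(i,j,1)$ for every marked box $(i,j)$. Let $L_s$ be the image of this link under
\[(x,y,z)\mapsto\big((z+s-sz)\,x,\ (1-z+sz)\,y,\ z\big).\]
For $0<s\le1$ this map is injective on the slab $0\le z\le 1$ and keeps the edges of the link straight, so these $L_s$ are all equivalent to $L_1=L(\sigma,\tau)$.

At $s=0$, column $i$ has shrunk to $A_i$, row $j$ has shrunk to $B_j$, and $L_0$ is the union of the segments $A_iB_j$ over the marked boxes. Take small disjoint balls around the vertices of $L_0$. For small $s$, the part of $L_s$ outside the balls is a slight perturbation of the corresponding part of $L_0$. Inside each ball, $L_s$ is a single arc of three segments on which $z$ has only one (flat) extremum, and such an arc is unknotted. Hence $L_s$ is equivalent to $L_0$.
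\end{proof}

Lemmas \ref{lem:isotopy} and \ref{lem:standard} together prove Proposition \ref{prop:grid}.

\section{Trees of Tetrahedra}\label{sec:trees}

We now look for order in an arbitrary point set. The plan is to divide the set recursively, and to enclose the parts in tetrahedra so that each division is described by boundedly many coordinates. For the rest of the paper we fix
\[r=514.\]

\begin{definition}
A sequence of $r$ closed tetrahedra in $\R^3$ is \textbf{separated} if no plane meets four of them.
\end{definition}

Being separated means that certain brackets do not vanish on certain compact sets. It is therefore preserved when the vertices are moved slightly.

We use the same-type lemma of B\'ar\'any and Valtr \cite{BV} in the following form. There is a constant $\beta>0$ such that any disjoint finite sets $X_1,\ldots,X_r\subset\R^3$, with union in general position, have subsets $Y_k\subseteq X_k$ with $|Y_k|\ge\beta|X_k|$ and the following property. For any four distinct indices $k_1,\ldots,k_4$, the sign of $[y_1,y_2,y_3,y_4]$ is the same for all choices of $y_l\in Y_{k_l}$.

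\begin{lemma}\label{lem:partition}
There is a constant $0<\gamma<1$ such that every finite set $S$ in general position with $|S|\ge r$ has disjoint subsets $S_1,\ldots,S_r$, each with at least $\gamma|S|$ points, that lie in the interiors of separated tetrahedra $\Delta_1,\ldots,\Delta_r$ respectively.
\end{lemma}

\begin{proof}
Divide $S$ into $r$ parts of size at least $|S|/(2r)$ and apply the same-type lemma. A bracket of points from four different sets $\conv Y_k$ is a convex combination of nonzero numbers of one sign, so such points are affinely independent.

Take any four indices and split them into two nonempty groups. The convex hull of the sets $Y_k$ in the first group is disjoint from that of the second, since a common point would give an affine dependence. Choose two disjoint closed half-spaces containing these hulls in their interiors, and assign each half-space to the indices of its group. Do this for all quadruples and all splittings. Let $\Pi_k$ be the intersection of the half-spaces assigned to $k$ with a large cube containing $S$ in its interior.

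No plane meets four of the polytopes $\Pi_k$. Indeed, by Radon's theorem four coplanar points can be split into two groups whose convex hulls meet, and the half-spaces chosen for that splitting forbid this.

The number of facets of $\Pi_k$ is bounded by an absolute constant, so $\Pi_k$ can be divided into boundedly many tetrahedra. Choose one containing the most points of $Y_k$, and let $S_k$ be the set of those points. Enlarging the chosen tetrahedra slightly gives the $\Delta_k$.
\end{proof}

The next lemma says that any two separated sequences contain a $2\times2$ piece of a skew pair. It explains our choice of $r$.

\begin{lemma}\label{lem:quadruple}
Let $\Delta_1,\ldots,\Delta_r$ and $\Gamma_1,\ldots,\Gamma_r$ be two separated sequences whose $8r$ vertices are distinct and in general position. Then there are $i\ne i'$ and $j\ne j'$ such that $[p,p',q,q']>0$ for all vertices $p,p',q,q'$ of $\Delta_i,\Delta_{i'},\Gamma_j,\Gamma_{j'}$ respectively.
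\end{lemma}

\begin{proof}
Call a choice of $i<i'$ and $j<j'$ \textit{mixed} if these $4^4$ brackets do not all have the same sign. In a mixed choice we can pass from a positive bracket to a negative one by changing one vertex at a time. At some step the sign changes. So there are three vertices, from three of the four tetrahedra, whose plane meets the fourth tetrahedron.

We count mixed choices by means of this plane. There are $2$ options for the sequence containing the fourth tetrahedron. There are $\binom r2$ options for the two tetrahedra from the other sequence, $r$ options for the third tetrahedron, and $4^3$ options for the three vertices. The plane is now determined, and it already meets the third tetrahedron. As that sequence is separated, at most $2$ options remain for the fourth.

So at most $256\,r\binom r2$ choices are mixed. This is less than $\binom r2^2$ because $(r-1)/2>256$. Take a choice that is not mixed, and exchange $i$ with $i'$ if its brackets are negative.
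\end{proof}

Consider the complete rooted tree of depth $h$ in which each internal node $u$ has $r$ ordered children $u_1,\ldots,u_r$. Give an internal node at depth $d$ the \textit{weight} $r^{-d}$, and write $w(U)$ for the total weight of a set $U$ of internal nodes. The set of all internal nodes has weight $h$.

\begin{definition}
Let $U$ be a set of internal nodes and let $i\ne i'$. A sequence of distinct leaves is a $(U,i,i')$-\textbf{chain} if the following holds whenever $\ell$ comes before $\ell'$ in the sequence: their last common ancestor $u$ lies in $U$, the leaf $\ell$ descends from $u_i$, and the leaf $\ell'$ descends from $u_{i'}$.
\end{definition}

Here a node counts as its own descendant.

\begin{lemma}\label{lem:chain}
For all $U$ and $i\ne i'$ there is a $(U,i,i')$-chain of length at least $2^{w(U)/r}$.
\end{lemma}

\begin{proof}
Let $f(u)$ be the length of a longest chain whose leaves descend from $u$, and put $g(u)=\log_2f(u)$. Then $g=0$ at the leaves, and $g(u)\ge g(u_k)$ for each child $u_k$ of $u$.

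If $u\in U$, a chain below $u_i$ followed by a chain below $u_{i'}$ is again a chain, so $f(u)\ge f(u_i)+f(u_{i'})$. Hence at least one child satisfies $g(u_k)\le g(u)-1$. Averaging over the children, we find that every internal node satisfies
\[g(u)-\frac1r\sum_{k=1}^r g(u_k)\ \ge\ \begin{cases}1/r& u\in U,\\ 0& u\notin U.\end{cases}\]
Multiply this by the weight of $u$ and sum over all internal nodes. The left side telescopes to the value of $g$ at the root, and the right side sums to $w(U)/r$.
\end{proof}

\section{The polynomial bound}\label{sec:bound}

We will build one tree on $P$ and another on $Q$. Lemma \ref{lem:quadruple} applies to each pair of internal nodes, one from each tree, but the indices it returns depend on the pair. There are far too many pairs to treat one at a time. The following theorem lets us treat them all together, at the cost of a constant factor in the \emph{weight}. By Lemma \ref{lem:chain}, that costs only a constant factor in the exponent.

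\begin{theorem}[Alon, Pach, Pinchasi, Radoi\v{c}i\'c and Sharir \cite{APPRS}]\label{thm:APPRS}
Let $X$ and $Y$ be finite multisets of vectors in $\R^d$. There are submultisets $X'\subseteq X$ and $Y'\subseteq Y$, with $|X'|\ge2^{-d-1}|X|$ and $|Y'|\ge2^{-d-1}|Y|$, such that either $\langle x,y\rangle\ge0$ for all $x\in X'$ and $y\in Y'$, or $\langle x,y\rangle<0$ for all $x\in X'$ and $y\in Y'$.
\end{theorem}

Set
\[N=\left(16\binom r2\right)^2\qquad\text{and}\qquad\theta=2^{-7N}.\]

\begin{prop}\label{prop:uniform}
Take two complete $r$-ary trees of depth $h\ge1$. Suppose each internal node $u$ of the first carries a separated sequence $\Delta_1(u),\ldots,\Delta_r(u)$, and each internal node $v$ of the second carries a separated sequence $\Gamma_1(v),\ldots,\Gamma_r(v)$. Suppose also that all vertices of these tetrahedra are distinct and in general position.

Then there are sets $U$ and $V$ of internal nodes of the two trees, each of weight at least $\theta h$, and indices $i\ne i'$ and $j\ne j'$, such that
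\begin{equation}\label{eq:uniform}
[p,p',q,q']>0
\end{equation}
for all $u\in U$, $v\in V$ and all points $p\in\Delta_i(u)$, $p'\in\Delta_{i'}(u)$, $q\in\Gamma_j(v)$, $q'\in\Gamma_{j'}(v)$.
\end{prop}

\begin{proof}
Number the vertices of every tetrahedron from $1$ to $4$. A \textit{test} consists of indices $k<k'$ and $l<l'$, together with four vertex numbers. There are $N$ tests. The value of a test at $(u,v)$ is the sign of the bracket of the indicated vertices of $\Delta_k(u)$, $\Delta_{k'}(u)$, $\Gamma_l(v)$, $\Gamma_{l'}(v)$. This value is never zero. By \eqref{eq:laplace} it is the sign of $\langle x_u,y_v\rangle$, where $x_u\in\R^6$ depends only on the test and $u$, and $y_v\in\R^6$ depends only on the test and $v$.

Begin with $U$ and $V$ equal to the sets of all internal nodes, and go through the tests in turn. For the current test, form the multisets of vectors $x_u$ ($u\in U$) and $y_v$ ($v\in V$), taking $r^{h-d}$ copies for a node at depth $d$. Apply Theorem \ref{thm:APPRS} in $\R^6$, and keep each node that has at least one surviving copy. Each of $U$ and $V$ retains at least a $2^{-7}$ fraction of its weight, and the test is now constant on $U\times V$.

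At the end $w(U),w(V)\ge\theta h>0$ and every test is constant on $U\times V$. Apply Lemma \ref{lem:quadruple} to any one pair $(u,v)\in U\times V$. Its conclusion is a statement about the values of certain tests, so the same indices $i,i',j,j'$ work for every pair in $U\times V$. This proves \eqref{eq:uniform} for vertices, and taking convex combinations proves it for all points of the tetrahedra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skew}]
Let $h=\lceil (r/\theta)\log_2m\rceil$. Since $m\ge2$ and
\[r\gamma^{-h}\le r\gamma^{-1}m^{(r/\theta)\log_2(1/\gamma)},\]
there is an integer $C_0$, independent of $m$, with $r\gamma^{-h}\le m^{C_0}$.

Attach the set $P$ to the root of a complete $r$-ary tree of depth $h$. At each internal node $u$, apply Lemma \ref{lem:partition} to the set attached to $u$. Attach the resulting subsets to the children of $u$, and let $u$ carry the resulting tetrahedra. This is possible because a node at depth $d\le h$ has at least $\gamma^d|P|\ge r$ points. The sets at the leaves are nonempty and disjoint. Every point attached to a descendant of $u_k$ lies in the interior of $\Delta_k(u)$.

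Build a second tree from $Q$ in the same way. Move the vertices of all the tetrahedra slightly so that they are distinct and in general position. The sequences remain separated, and each tetrahedron still contains its points.

Take $U,V,i,i',j,j'$ from Proposition \ref{prop:uniform}. We have $2^{\theta h/r}\ge m$, and a subsequence of a chain is a chain. So Lemma \ref{lem:chain} gives a $(U,i,i')$-chain of length $m$ in the first tree and a $(V,j,j')$-chain of length $m$ in the second. Choose one point from each leaf of these chains, and call the points $a_1,\ldots,a_m$ and $b_1,\ldots,b_m$, in order.

If $s<s'$, the last common ancestor of the leaves of $a_s$ and $a_{s'}$ is a node $u\in U$ with $a_s\in\Delta_i(u)$ and $a_{s'}\in\Delta_{i'}(u)$. Likewise, if $t<t'$ there is a node $v\in V$ with $b_t\in\Gamma_j(v)$ and $b_{t'}\in\Gamma_{j'}(v)$. By \eqref{eq:uniform}, $[a_s,a_{s'},b_t,b_{t'}]>0$. Thus the two sequences form a skew pair.
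\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m=\alpha(L)$ and $C=C_0+1$. Take a linear embedding of $K_n$ with $n=m^C\ge2m^{C_0}$, and assume its vertices are in general position. Divide them into sets $P$ and $Q$ with at least $m^{C_0}$ points each. Theorem \ref{thm:skew} gives a skew pair of order $m$, and by Proposition \ref{prop:grid} some of the edges between its two sequences form a link equivalent to $L$. The second statement follows from \eqref{eq:BP}.
\end{proof}

\section{Further Results}\label{sec:further}

We begin with the lower bound. Using the moment curve to bound $R(L)$ from below is a known method (see \cite{RA2,JMT,Survey}), and we claim no novelty for the next statement. We include it to show that Theorem \ref{thm:main} has the right form. Let $b(L)\ge1$ denote the bridge number of $L$.

\begin{prop}\label{prop:lower}
Every link satisfies $R(L)\ge\alpha(L)+b(L)$.
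\end{prop}

\begin{proof}
Let $n=R(L)$ and place vertex $t$ at $(t,t^2,t^3)$ for $1\le t\le n$. Then $L$ is formed by disjoint cycles using some number $\ell\le n$ of these vertices. Project to the first two coordinates, where the vertices are in convex position. Two edges cross exactly when their endpoints alternate. All increasing triples and quadruples of vertices have the same orientation, so after reflecting if necessary, the edge with the larger left endpoint passes over at every crossing.

Group the edges by their left endpoints. Each group is one edge or a path of two edges, and so is an arc between two vertices. By the crossing rule we may put these arcs in parallel discs, stacked in the order of their left endpoints, and join them along the boundary circle. This is an arc presentation with one arc for each group.

A vertex is the left endpoint of no edge exactly when it is a local maximum of the first coordinate on $L$. There are at least $b(L)$ such vertices. Hence $\alpha(L)\le\ell-b(L)$.
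\end{proof}

\begin{remark}
The grid diagram of this arc presentation is a cycle diagram folded along its diagonal. It has a mark at $(i,j)$ for each edge with $i<j$, and a mark at $(i,i)$ for each vertex that is not a local extremum. Empty rows and columns are deleted.
\end{remark}

For nonsplit alternating links we therefore have
\[c(L)+3\le R(L)\le(c(L)+2)^C.\]

The proof of Theorem \ref{thm:main} uses only edges between $P$ and $Q$, and it finds one skew pair that serves for all links at once. So it also gives a polynomial form of Miyauchi's theorem.

\begin{theorem}\label{thm:bipartite}
If $m\geq2$ and $n\ge m^{C_0}$, then every linear embedding of $K_{n,n}$ contains every link with arc index at most $m$.
\end{theorem}

The number of knots with $c$ crossings grows at least exponentially \cite{ES}. It follows that, for some $\delta>0$ and all large $n$, every linear embedding of $K_n$ contains at least $2^{n^\delta}$ different knots.

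Negami's theorem also covers spatial graphs, with subdivisions in place of cycles, and so does our bound. An arc presentation of a spatial graph is defined as for links, with all vertices on the common boundary line. By a theorem of Lee, No and Oh \cite{LNO}, a spatial graph with $e$ edges, no isolated vertices and a diagram with $c$ crossings has an arc presentation with $O(c+e)$ arcs.

\begin{theorem}
There is an absolute constant $C'$ with the following property. Let $G$ be a spatial graph with $e\ge1$ edges, no isolated vertices and a diagram with $c$ crossings. If $n\ge(c+e+1)^{C'}$, then every linear embedding of $K_n$ contains a subdivision of a spatial graph equivalent to $G$.
\end{theorem}

\begin{proof}
Take an arc presentation of $G$ with $k=O(c+e)$ arcs, each having two distinct endpoints, and let $m=2k$. Move the boundary line to the line through the points $A_i$, with the endpoints of the arcs among $A_1,\ldots,A_m$. The half-planes bounded by this line and passing through $B_1,\ldots,B_k$ are distinct, so we may rotate the half-planes of the presentation onto them, keeping their cyclic order. The single arc in the half-plane through $B_j$ can then be straightened into two segments meeting at $B_j$.

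So the standard pair of order $m$ contains a subdivision of $G$. By Lemma \ref{lem:isotopy} every skew pair of order $m$ does too, and Theorem \ref{thm:skew} supplies one.
\end{proof}

It remains to find the true exponent. Proposition \ref{prop:lower} shows that the constant $C$ in Theorem \ref{thm:main} cannot be less than $1$, and we do not know any family of links for which $R(L)/\alpha(L)$ is unbounded.

\end{document}
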